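\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\fdk}{fd-ker}
\DeclareMathOperator{\osc}{osc}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\val}{\mathsf{v}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bv}[1]{\boldsymbol{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert_\infty}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\reptitle}{}
\newtheorem*{repinner}{\reptitle}
\newenvironment{reptheorem}[1]
  {\renewcommand{\reptitle}{Theorem~\ref{#1}}\begin{repinner}}{\end{repinner}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{convention}[proposition]{Convention}
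\newtheorem{notation}[proposition]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[The optimal exponent for absolute irreducibility]
{On the optimal exponent for testing absolute irreducibility of integer-valued polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a discrete valuation domain with prime element $p$ and residue field of size $q$. Hiebler, Nakato and Rissner showed that an irreducible polynomial $F=f/p^n\in\Int(R)$ is absolutely irreducible as soon as $F^S$ factors uniquely for $S=2(n+1)n^{q^{\lceil n/2\rceil}}$.

We study the least exponent $S(n,q)$ with this property. We prove $2^{n/6}\le S(n,q)\le\exp(qn)$, so the true growth in $n$ is singly exponential, and we determine $\log S(n,q)$ up to a factor $1+O(1/\log q)$, uniformly in $n$. We find the exact value for all $n\le q$, namely $n^2(n-1)^{q-3}$ if $n\ge3$, and for infinitely many $n$ whenever $q$ is large. We also find the optimal exponent in terms of the rank of the fixed divisor partition matrix and answer a question of the above authors. The exponential upper bound extends to principal ideal domains.
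\end{abstract}

\maketitle

\section{Introduction}

An irreducible element of an atomic domain is \emph{absolutely irreducible} if each of its powers has only one factorization. This is a condition on infinitely many powers, and it is natural to ask how many of them have to be inspected. We study this question in the ring
\[
\Int(D)=\{F\in K[x]\mid F(D)\subseteq D\}
\]
of integer-valued polynomials on a domain $D$ with quotient field $K$.

Both kinds of irreducible elements occur in these rings. Nakato~\cite{Nakato} constructed irreducible elements of $\Int(\Z)$ that are not absolutely irreducible, while Rissner and Windisch~\cite{RW} proved that all binomial polynomials are absolutely irreducible. Frisch and Nakato~\cite{FN} showed that over a principal ideal domain it is enough to inspect $F^3$ if the denominator of $F$ is square-free. Frisch, Nakato and Rissner~\cite{FNR22} classified the split absolutely irreducible polynomials over a discrete valuation domain.

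Our starting point is the work of Hiebler, Nakato and Rissner~\cite{HNR}. Let $(R,pR)$ be a discrete valuation domain with residue field of size $q$, and let $F=f/p^n\in\Int(R)$ be irreducible, with $f$ primitive. They attach to $f$ a matrix, called an fdp matrix, whose kernel vanishes exactly when $F$ is absolutely irreducible. Suppose that it has $r$ linearly independent rows, $u$ of which have a single non-zero entry. By \cite[Theorem~3]{HNR}, it suffices to inspect $F^S$ for either of the exponents
\begin{equation}\label{eq:old}
S=2(n+1)n^{q^{\lceil n/2\rceil}},\qquad S=2(n+1)n^{r-u}.
\end{equation}
In the other direction, \cite[Theorem~4]{HNR} provides examples with $q\ge r+2$ in which the first power to factor non-uniquely has exponent $(n+1)n(n-1)^{r-2}$. Whether the kernel vectors in these examples are extremal is left open in \cite[Section~6]{HNR}. Later, Nakato and Rissner~\cite{NR} realized every integer $N\ge2$ as the first such exponent, with denominator $p^{N-1}$, over any principal ideal domain with infinitely many maximal ideals of finite index.

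For fixed $q$, these examples grow polynomially in $n$, whereas the first bound in~\eqref{eq:old} is doubly exponential. We show that the truth is singly exponential, find the order of magnitude of its logarithm for all $n$ and $q$, and in several ranges find its exact value. For instance, for $n=q=5$ the first bound in~\eqref{eq:old} is $12\cdot5^{125}$ and the optimal exponent is $400$.

The main observation is that the valuations of $f$ behave like a flow on the tree of residue classes. Since $f$ must be divisible by $p^n$ along every branch, only about $\log_q n$ levels of this tree matter, and most of the resulting linear equations have very small coefficients.

\section{Results}

For an irreducible polynomial $F$, let $s(F)$ be the least $j$ such that $F^j$ factors non-uniquely. Let $S(n,q)$ be the supremum of $s(F)$ over all discrete valuation domains $(R,pR)$ with $|R/pR|=q$ and all irreducible, not absolutely irreducible $F=f/p^n\in\Int(R)$ with $f$ primitive. Thus $S(n,q)$ is the least number that can replace the first exponent in~\eqref{eq:old}. We write
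\[
[k]=1+q+\dots+q^{k-1}
\qquad\text{and}\qquad
\Pi(n,q)=\prod_{i\ge0,\ q^i\le n}\lfloor n/q^i\rfloor^{(q-1)q^i}.
\]

We begin with an explicit bound, which also covers $\Int(\Z)$. For square-free denominators, its second part gives the exponent $3$ of~\cite{FN}.

\newcommand{\StatementOne}{%
For all $n\ge1$ and all prime powers $q$,
\[
S(n,q)\le(n+1)\Pi(n,q)\le\exp(qn).
\]
Further, let $D$ be a principal ideal domain and let $F=f/(p_1^{n_1}\cdots p_m^{n_m})\in\Int(D)$ be irreducible but not absolutely irreducible, where $f\in D[x]$ is primitive, the $p_i$ are non-associated primes, and $m$, $n_i\ge1$. With $q_i=|D/p_iD|$ and $n=\max_i n_i$,
\[
s(F)\le(2n+1)\prod_{i=1}^m\Pi(n_i,q_i)\le\exp(q_1n_1+\dots+q_mn_m).
\]}
\begin{theorem}\label{thm:explicit}\StatementOne\end{theorem}

Next, we obtain the optimal bound in terms of $n$ and the rank $r$ (Definition~\ref{def:flat}). The last assertion answers the question in \cite[Section~6]{HNR} affirmatively. Here $\bv u^+$ and $\bv u^-$ denote the positive and negative parts of $\bv u$.

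\newcommand{\StatementTwo}{%
Let $n$, $r\ge2$ and let $F=f/p^n\in\Int(R)$ be irreducible but not absolutely irreducible, where $f$ is primitive of rank $r$. Then
\[
s(F)\le(n+1)n(n-1)^{r-2},
\]
and this bound is attained for every pair $(n,r)$. Moreover, if a reduced fdp matrix of $f$ has a row with a single non-zero entry, then its kernel contains an integer vector $\bv u\ne\bv0$ with
$\norm{\bv u^+}+\norm{\bv u^-}\le(n-1)^{r-1}+(n-1)^{r-2}$.}
\begin{theorem}\label{thm:rank}\StatementTwo\end{theorem}

Our main result describes $S(n,q)$ over the whole range of both parameters.

\newcommand{\StatementThree}{%
Let $n\ge3$ and let $q$ be a prime power. Define $k\ge1$ by $3[k]\le n<3[k+1]$ and set
\[
t=\lfloor n/[k]\rfloor,\qquad T=(t-1)\max\{1,\,t-2q\}.
\]
Then, with an absolute constant $\kappa$,
\[
\max\Big\{\frac14,\ 1-\frac{\kappa}{\log q}\Big\}
\le\frac{\log S(n,q)}{q^k\log T}\le1+\frac{\kappa}{\log q}.
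\]
Moreover, $S(n,q)\ge t(t-1)^{q^k-2}\ge2^{n/6}$.}
\begin{theorem}\label{thm:main}\StatementThree\end{theorem}

Finally, we determine $S(n,q)$ exactly in two ranges. The value $S(1,q)=2$ was already noted in~\cite{HNR}.

\newcommand{\StatementFour}{%
Let $q$ be a prime power.
\begin{enumerate}
\item If $3\le n\le q$, then $S(n,q)=n^2(n-1)^{q-3}$. Further, $S(1,q)=2$, $S(2,2)=3$, $S(2,3)=4$, and $S(2,q)=6$ for $q\ge4$.
\item For every integer $t\ge3$ there is $q_0(t)$ such that $S(t[k],q)=t(t-1)^{q^k-2}$ for all $q\ge q_0(t)$ and all $k\ge2$.
\end{enumerate}}
\begin{theorem}\label{thm:exact}\StatementFour\end{theorem}

All our lower bounds for $S(n,q)$ are realized over every $R$ with $|R/pR|=q$ whose quotient field has a second, inequivalent discrete valuation, such as $\Z_{(p)}$ or $\mathbb F_q[Y]_{(Y)}$. We do not obtain an exact formula for all pairs $(n,q)$. In particular, for fixed $q$ and $n\to\infty$, Theorem~\ref{thm:main} determines $\log S(n,q)$ only up to a bounded factor.

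Sections~\ref{sec:tree} and~\ref{sec:kernel} develop the tools. The upper bounds are proved in Section~\ref{sec:bounds}, and the matching examples are constructed in Section~\ref{sec:tight}.

\section{Preliminaries}

\subsection{Factorizations}
General references are \cite{GH} for factorizations and \cite{CC} for integer-valued polynomials. If $D$ is a principal ideal domain, then $\Int(D)$ is atomic and has the same units as $D$. We write $\sim$ for associated elements. An element \emph{factors uniquely} if its factorizations into irreducibles agree up to order and units. It is convenient to define $s(F)$ for reducible $F$ as well.

\begin{definition}
For non-constant $F\in\Int(D)$, let $s(F)$ be the least $j\ge1$ such that $F^j$ has a divisor which is not associated to any $F^i$, $i\ge0$. Set $s(F)=\infty$ if there is no such $j$.
\end{definition}

Then $F$ is irreducible if and only if $s(F)\ge2$. In this case, $F^j$ factors uniquely if and only if $j<s(F)$.

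\subsection{Integer-valued polynomials}

\begin{convention}\label{conv}
Unless stated otherwise, $(R,pR)$ is a discrete valuation domain with quotient field $K$, valuation $\val$, and residue field of size $q<\infty$. The polynomial $f\in R[x]$ is primitive, $n=\min_{a\in R}\val(f(a))\ge1$, and $F=f/p^n$. We write $f\sim\prod_{g\in\PP}g$, where the $g\in\PP$ are \emph{powers} of pairwise non-associated irreducible polynomials of $R[x]$, and we set $\val_\PP(a)=(\val(g(a)))_{g\in\PP}$.
\end{convention}

Every irreducible element of $\Int(R)$ outside $R[x]$ is of this form.

\begin{notation}
The \emph{norm} of a vector $\bv z$ is $|\bv z|=\sum_g|z_g|$. We put $\norm{\bv z}=\max_g|z_g|$ and $\osc\bv z=\max\bv z-\min\bv z$. The unit vectors are $\bv e_g$, and $\bv1$ is the all-ones vector. Multiples of $\bv1$ are called \emph{constant}. Implied constants are absolute unless a subscript indicates otherwise.
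\end{notation}

\begin{definition}\label{def:flat}
An element $a\in R$ is a \emph{witness} if $\val(f(a))=n$. A vector $\bv z\in\Q^\PP$ is \emph{flat of level $\ell$} if $\ip{\bv z}{\val_\PP(a)}=\ell$ for all witnesses $a$. The flat vectors of level $0$ form the \emph{fixed divisor kernel} $\fdk(f)$. Its codimension is the \emph{rank} of $f$.
\end{definition}

Witnesses and the kernel were introduced in~\cite{HNR}. There the coordinates are indexed by the irreducible divisors of $f$ instead of their powers, which rescales the coordinates and preserves the rank. A \emph{reduced fdp matrix} is a matrix with independent rows whose kernel is the fixed divisor kernel in those coordinates.

If $\bv z$ is flat of level $\ell$, then $n\min\bv z\le\ell\le n\max\bv z$ and $n\bv z-\ell\bv1\in\fdk(f)$. Non-zero elements of $\fdk(f)$ are non-constant. Hence a non-constant flat vector exists if and only if $\fdk(f)\ne\bv0$. The next two lemmas adapt the arguments of \cite[Section~4]{HNR}. For the exact values we need to allow non-zero levels in the second one.

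\begin{lemma}\label{lem:necessary}
Every divisor $H$ of $F^j$ satisfies $H\sim p^{-\ell}\prod_g g^{z_g}$ for a flat vector $\bv z\in\Q^\PP$ of level $\ell\in\Z$ such that
\begin{equation}\label{eq:necessary}
0\le z_g\le j\quad\text{and}\quad0\le\ip{\bv z}{\val_\PP(a)}-\ell\le j\,\val(F(a))
\end{equation}
for all $g\in\PP$ and all $a\in R$ with $f(a)\ne0$. If $F$ is irreducible or $f$ is square-free, and $H$ is not associated to a power of $F$, then $\bv z$ is non-constant.
\end{lemma}

\begin{proof}
Unique factorization in $K[x]$ gives the form of $H$ and $0\le z_g\le j$. Here $g^{z_g}$ means $\pi^{mz_g}$, with $mz_g\in\Z$, if $g=\pi^m$ with $\pi$ irreducible. The remaining inequalities say that $H(a)$ and $(F^j/H)(a)$ lie in $R$. Applied to the witnesses, they show that $\bv z$ is flat of level $\ell$.

Suppose that $\bv z=\mu\bv1$, and let $d$ be the denominator of $\mu$. Then $\ell=\mu n$, so $d$ divides $n$ and all multiplicities in $f$. Thus $F$ is associated to the $d$-th power of an integer-valued polynomial. Either hypothesis forces $d=1$, and then $H\sim F^\mu$.
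\end{proof}

\begin{lemma}\label{lem:sufficient}
Let $\bv z\in\Z^\PP$ be non-constant and flat of level $\ell$. Let $\rho_-\le\min\bv z$ and $\rho_+\ge\max\bv z$ be integers such that
\begin{equation}\label{eq:sufficient}
\rho_-\val(F(a))\le\ip{\bv z}{\val_\PP(a)}-\ell\le\rho_+\val(F(a))
\end{equation}
for all $a\in R$ with $f(a)\ne0$. Then $s(F)\le\rho_+-\rho_-$.

Every $\rho_-\le(n+1)\min\bv z-\ell$ and every $\rho_+\ge(n+1)\max\bv z-\ell$ meets these conditions. In particular, $s(F)\le(n+1)\osc\bv z$.
\end{lemma}

\begin{proof}
Put $H=p^{-\ell}\prod_g g^{z_g}\in K(x)$. Then $HF^{-\rho_-}$ and $H^{-1}F^{\rho_+}$ are polynomials with product $F^{\rho_+-\rho_-}$. They are integer-valued by~\eqref{eq:sufficient} and continuity. As $\bv z$ is non-constant, they are not associated to powers of $F$.

Let $d=\val(F(a))$. If $d=0$, all terms in~\eqref{eq:sufficient} vanish. If $d\ge1$, then $n\max\bv z\ge\ell$ gives
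\[
\ip{\bv z}{\val_\PP(a)}-\ell\le(n+d)\max\bv z-\ell\le d\big((n+1)\max\bv z-\ell\big).
\]
The assertion on $\rho_-$ follows by passing to $-\bv z$.
\end{proof}

\section{The tree of residue classes of a polynomial}\label{sec:tree}

A \emph{ball of depth $i\ge0$} is a residue class modulo $p^i$. Its \emph{children} are the $q$ balls of depth $i+1$ which it contains. Partitions of $R$ into balls are used in a similar spirit, for split polynomials, in~\cite{FNR22}.

\begin{lemma}\label{lem:weights}
There are vectors $\bv w(B)\in\N_0^\PP$, one for each ball $B\ne R$, such that for all $a\in R$ and all $B\neq R$, componentwise,
\[
\val_\PP(a)=\sum_{a\in B'\ne R}\bv w(B')
\qquad\text{and}\qquad
\bv w(B)\ge\sum_{C\text{ child of }B}\bv w(C).
\]
\end{lemma}

\begin{proof}
Both properties concern one coordinate at a time and are additive under products of polynomials. The completion of $R$ has the same residue rings as $R$. So we may assume that $R$ is complete and treat a single primitive irreducible polynomial $g$, of degree $d$ say. Let $\theta$ be a root of $g$. Since $\val$ extends uniquely to an algebraic closure of $K$, the value $\val(a-\theta)$ for $a\in R$ does not depend on the choice of the root.

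If $\val(\theta)<0$, then $g$ is congruent to a unit modulo $p$, and we take all weights to be zero. Otherwise the leading coefficient of $g$ is a unit and $\val(g(a))=d\,\val(a-\theta)$. By compactness, this function attains its maximum $\rho\in\N_0\cup\{\infty\}$ at some $c\in R$. The ultrametric inequality and the maximality of $\rho$ give
\[
\val(g(a))=\min\{d\,\val(a-c),\rho\}.
\]
Give the ball $c+p^iR$ the weight $\min\{di,\rho\}-\min\{d(i-1),\rho\}$, which is non-increasing in $i$, and give all other balls the weight zero.
\end{proof}

\begin{definition}
Fix vectors as in Lemma~\ref{lem:weights}. The \emph{weight} of a ball $B\ne R$ is $w(B)=|\bv w(B)|$. The \emph{deficit} of a ball $B$ is
\[
\delta(B)=n-\sum_{B\subseteq B'\ne R}w(B'),
\]
so that $\delta(R)=n$. We call $B$ \emph{inner} if $\delta(B)>0$. A \emph{leaf} is a child of an inner ball which is not itself inner. A ball is \emph{live} if it contains a witness, and \emph{dead} otherwise.
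\end{definition}

We estimate deficits by means of the strictly increasing function
\[
\gamma(W)=\sum_{j\ge0}\lfloor W/q^j\rfloor\qquad(W\in\N_0).
\]

\begin{lemma}\label{lem:deficit}
Let $B$ be a ball of depth $i$.
\begin{enumerate}
\item Every child $C$ of $B$ satisfies $\delta(B)\le\gamma(w(C))$.
\item If $W\ge1$ and $\delta(B)>\gamma(W-1)$, then for $1\le j\le i$ the ball of depth $j$ containing $B$ has weight at least $Wq^{i+1-j}$.
\item We have $\delta(B)\le n/q^i$ and $\delta(B)\le\gamma(\lfloor n/[i+1]\rfloor)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Start at $C$ and pass repeatedly to a child of least weight. After $j$ steps the weight is at most $\lfloor w(C)/q^j\rfloor$, so we reach a ball of weight zero. Its elements $a$ satisfy $n\le\val(f(a))\le n-\delta(B)+\gamma(w(C))$.

(2) Let $i\ge1$. By (1), each child of $B$ has weight at least $W$, so $w(B)\ge qW$. The parent of $B$ therefore has deficit
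\[
\delta(B)+w(B)>\gamma(W-1)+qW-1=\gamma(qW-1).
\]
Now use induction on $i$.

(3) Since $\gamma(W)\le qW/(q-1)$ and $w(C)=\delta(B)-\delta(C)$, part (1) gives $q\delta(C)\le\delta(B)$ for every ball $B$ and every child $C$. This proves the first bound. In the situation of (2) we have $\delta(B)\ge W$, and hence $n\ge W+W(q+\dots+q^i)=W[i+1]$. This is impossible for $W=\lfloor n/[i+1]\rfloor+1$, which proves the second bound.
\end{proof}

In particular, there are finitely many inner balls, and the leaves partition $R$. If $L$ is a live leaf, then $\delta(L)=0$, and all witnesses $a\in L$ have the same vector
\begin{equation}\label{eq:leaf}
\val_\PP(a)=\sum_{L\subseteq B\ne R}\bv w(B).
\end{equation}
For every live child $C$ of an inner ball $B$, choose a witness $a_C\in C$ and set
\[
\bv d(C)=\sum_{a_C\in B'\subseteq C}\bv w(B').
\]
Then $|\bv d(C)|=\delta(B)$, and $\bv d(C)=\bv w(C)$ if $C$ is a leaf.

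\begin{lemma}\label{lem:equations}
Let $B_0$ be an inner ball or a leaf, and let $\bv z\in\Q^\PP$. Then $\ip{\bv z}{\val_\PP(a)}$ is the same for all witnesses $a\in B_0$ if and only if every inner ball $B\subseteq B_0$ satisfies
\begin{equation}\label{eq:EB}
\ip{\bv z}{\bv d(C)}\text{ is the same for all live children $C$ of $B$.}
\end{equation}
Condition~\eqref{eq:EB} amounts to at most $q-1$ linear equations. The coefficient vector of each is a sum of $\delta(B)$ vectors of the form $\bv e_g-\bv e_h$.
\end{lemma}

\begin{proof}
For a leaf, use~\eqref{eq:leaf}. For an inner ball $B$, the vector $\val_\PP(a_C)-\bv d(C)$ does not depend on the live child $C$, so the equivalence follows by induction from the leaves upwards. As coefficient vectors take $\bv d(C)-\bv d(C_0)$ for a fixed live child $C_0$.
\end{proof}

If almost all leaves are live, Lemma~\ref{lem:sufficient} can be sharpened.

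\begin{lemma}\label{lem:dead}
Let $\bv z\in\Z^\PP$ be non-constant and flat of level $\ell$. If no leaf is dead, then $s(F)\le\osc\bv z$. If exactly one leaf is dead, then $s(F)\le\osc\bv z+\norm{n\bv z-\ell\bv1}$.
\end{lemma}

\begin{proof}
For a leaf $L$, let $\bv s_L$ be the right-hand side of~\eqref{eq:leaf}; then $|\bv s_L|\ge n$. For $a\in L$ with $f(a)\ne0$ we have $\val_\PP(a)=\bv s_L+\bv b$ with $\bv b\ge\bv0$, and $\val(F(a))=|\bv s_L|-n+|\bv b|$. If $L$ is live, then $|\bv s_L|=n$ and $\ip{\bv z}{\bv s_L}=\ell$. So~\eqref{eq:sufficient} holds on $L$ with $\rho_-=\min\bv z$ and $\rho_+=\max\bv z$. This proves the first claim.

Let $L$ be the only dead leaf. Replacing $(\bv z,\ell)$ by $(-\bv z,-\ell)$ if necessary, we may assume $\ip{\bv z}{\bv s_L}\ge\frac\ell n|\bv s_L|$. Then $\ip{\bv z}{\bv s_L}-\ell\ge(|\bv s_L|-n)\min\bv z$, so $\rho_-=\min\bv z$ works on $L$ too. Take $\rho_+=(n+1)\max\bv z-\ell$.
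\end{proof}

\begin{remark}\label{rem:G}
For $k\ge1$, let $G$ be the matrix indexed by the balls of depth $k$ whose entry $G_{B,B'}$ counts the balls other than $R$ that contain both $B$ and $B'$; compare the partition matrices of~\cite{FNR22}. Counting each depth separately writes $G$ as a sum of $k$ positive semidefinite matrices, one of which is the identity. So $G$ is positive definite. Also $G\bv1=[k]\bv1$. Consequently, if $\alpha\ge0$, $\beta>0$ and $\alpha\bv y+\beta G\bv y$ is constant, then $\bv y$ is constant.
\end{remark}

\section{Small vectors in the kernel of an integer matrix}\label{sec:kernel}

We use the standard fact that a square matrix whose rows have the form $\pm\bv e_g$ or $\bv e_g-\bv e_h$ has determinant $0$ or $\pm1$.

\begin{lemma}\label{lem:forest}
Let $Q$ be a square integer matrix whose $i$-th row has norm at most $t_i$. Suppose that two non-zero entries are marked in each row $i$ of a set $I$, and that the marked pairs are the distinct edges of a forest on the set of columns. Then
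\[
|\det Q|\le\prod_{i\in I}(t_i-1)\prod_{i\notin I}t_i.
\]
\end{lemma}

\begin{proof}
Since the edges form a forest, we can change the signs of columns so that the marked entries in each row have opposite signs. A row $i\in I$ is then the sum of one vector $\bv e_g-\bv e_h$ and at most $t_i-2$ signed unit vectors. Any other row is a sum of at most $t_i$ signed unit vectors. Expand the determinant by multilinearity.
\end{proof}

\begin{remark}\label{rem:digraph}
Suppose that the rows of a square matrix $Q$ are indexed by its columns so that all diagonal entries are non-zero. This can be arranged if $\det Q\ne0$. Draw an arc $g\to h$ if $Q_{g,h}\ne0$. Assume that a set $Z$ can be reached from every vertex. In each row $g\notin Z$, mark the diagonal entry and the entry given by the first arc of a shortest path from $g$ to $Z$. The marked pairs form a forest.
\end{remark}

The \emph{cofactor vector} $\bv c$ of an $r\times(r+1)$ matrix $A$ is defined by $\ip{\bv c}{\bv y}=\det(A;\bv y)$, where $(A;\bv y)$ is $A$ with the row $\bv y$ appended. If $A$ has rank $r$, then $\bv c$ spans its kernel. The bound $(n-1)^r$ in the next lemma is essentially due to Freitas, Friedland and Porta~\cite{FFP}, who state it for the ratios of the entries of a kernel vector. We give a different proof, which also yields the second bound.

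\begin{lemma}\label{lem:circuit}
Let $r\ge1$, $n\ge2$, and let $A$ be an integer matrix with rows of norm at most $n$.
\begin{enumerate}
\item If $A$ has size $r\times(r+1)$ and its cofactor vector $\bv u$ has no zero entry, then
\begin{equation}\label{eq:circuit}
\norm{\bv u}\le(n-1)^r\quad\text{and}\quad\norm{\bv u^+}+\norm{\bv u^-}\le n(n-1)^{r-1}.
\end{equation}
\item If some set of at most $r+1$ columns of $A$ is linearly dependent, then $\ker A$ contains an integer vector $\bv u\ne\bv0$ satisfying~\eqref{eq:circuit}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a column $g$ and apply Remark~\ref{rem:digraph} to $Q=(A;\bv e_g)$, which has determinant $u_g\ne0$. The appended row receives the index $g$. Let $U$ be the set of vertices from which $g$ cannot be reached. The rows indexed by $U$ are independent rows of $A$ supported on $U$, so $\bv u$ vanishes on $U$. Hence $U=\emptyset$. The marked pairs for $Z=\{g\}$ form a spanning tree, and Lemma~\ref{lem:forest} gives $|u_g|\le(n-1)^r$.

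For $h\ne g$ and a suitable sign, $|u_g|+|u_h|=|\det(A;\bv e_g\pm\bv e_h)|$. Remove the marks in row $h$, which separates $h$ from $g$ in the tree, and mark the two entries of the appended row. We again have a spanning tree, so $|u_g|+|u_h|\le n(n-1)^{r-1}$.

(2) Restrict $A$ to a minimal dependent subset of these columns. If this is a zero column, take a unit vector. Otherwise delete redundant rows and apply (1), with some $r'\le r$ in place of $r$.
\end{proof}

\begin{proposition}\label{prop:rowsum}
Let $A$ be a non-negative integer matrix of rank $r$ with non-trivial kernel and with all row sums equal to $n\ge2$. Then there is a non-constant integer vector $\bv z$ with $A\bv z=\ell\bv1$ for some $\ell$, such that $\osc\bv z=1$ if $r=1$, and
\[
\osc\bv z\le n(n-1)^{r-2},\qquad\norm{n\bv z-\ell\bv1}\le n(n-1)^{r-1}\qquad\text{if }r\ge2.
\]
\end{proposition}

\begin{proof}
If $r=1$, all rows are equal and any unit vector will do. Let $r\ge2$. As the row sums are equal, it suffices to treat $r$ independent rows. Keep $r$ independent columns and replace the others by their sum; this amounts to requiring that the corresponding entries of $\bv z$ agree. So we may assume that $A$ has size $r\times(r+1)$. Let $\bv c$ be its cofactor vector.

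If $\bv c$ has a zero entry, then some $r$ columns are dependent, and Lemma~\ref{lem:circuit}(2) with $r-1$ in place of $r$ gives a suitable vector with $\ell=0$.

Otherwise $\bv c$ satisfies~\eqref{eq:circuit}. All row sums of $(A;\bv e_g-\bv e_h)$ are divisible by $n$, hence so is its determinant $c_g-c_h$. Thus, for a fixed $h$, the vector $\bv z=(\bv c-c_h\bv1)/n$ is integral and non-constant, and $A\bv z=-c_h\bv1$. We have $\osc\bv z\le(n-1)^{r-1}$ and $\norm{n\bv z+c_h\bv1}=\norm{\bv c}\le(n-1)^r$.
\end{proof}

For Theorem~\ref{thm:main} we need a version that allows a few auxiliary unknowns which are not counted in the norms of the rows.

\begin{proposition}\label{prop:aux}
Let $M=(M_1\mid M_2)$ be an integer matrix with non-trivial kernel. Suppose that the $i$-th row of $M_1$ has norm at most $t_i$ and the $j$-th column of $M_2$ has norm at most $d_j$, for integers $t_i\ge2$ and $d_j\ge1$. Let $X\ge2$ be an integer. Then $\ker M$ contains a non-zero integer vector $(\bv u,\bv y)$ with
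\[
\norm{\bv u}\le\prod_i(t_i-1)\cdot\prod_j(X!\,d_j)\cdot\prod_{I\in\mathcal I}\frac{\tau_I}{\tau_I-1},
\qquad\tau_I=\max_{i\in I}t_i.
\]
Here $\mathcal I$ is a (possibly empty) family of disjoint sets of rows such that every $I\in\mathcal I$ satisfies $\tau_I\ge3$ and $\prod_{i\in I}t_i>X$, and contains a row which is non-zero in $M_2$.
\end{proposition}

\begin{proof}
After deleting columns and then redundant rows, we may assume that $M$ has size $r\times(r+1)$ and that its kernel is spanned by a vector without zero entries. Call a non-empty set $I$ of rows a \emph{block} if these rows of $M_1$ are independent and supported on $|I|$ columns. Let $\Delta(I)$ be the absolute value of the determinant of the resulting square matrix. Every block contains a row which is non-zero in $M_2$, for otherwise the kernel vector would vanish on these columns.

Choose a family of disjoint blocks with $2\le\Delta(I)\le X$ which has the largest possible number $b$ of members. Let $\Delta\ge2^b$ be the product of their $\Delta(I)$. Put $M'=(M_1\mid X!\,M_2)$. Multiplying the rows of each chosen block by the inverse of its square matrix leaves $M'$ integral. Hence $\Delta$ divides the cofactor vector $\bv c$ of $M'$. If $\bv c/\Delta=(\bv u,\bv y')$, then $(\bv u,X!\,\bv y')\in\ker M$. Expansion along the columns of $X!\,M_2$ gives
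\begin{equation}\label{eq:aux}
\norm{\bv u}\le2^{-b}\,|\det Q|\prod_j(X!\,d_j)
\end{equation}
for some non-singular, possibly empty, square submatrix $Q$ of $M_1$.

Index the rows of $Q$ by its columns so that the diagonal is non-zero. On the set of all columns of $M_1$, draw an arc $g\to h$ if $g$ is a column of $Q$ and the row of $M_1$ indexed by $g$ is non-zero in column $h$. Consider the strongly connected components which consist of columns of $Q$ and which no arc leaves. Their rows form disjoint blocks $I_1,\dots,I_m$. By block triangularity,
\[
|\det Q|=\Delta(I_1)\cdots\Delta(I_m)\,|\det Q'|,
\]
where $Q'$ is the principal submatrix on the remaining columns of $Q$.

From every column of $Q'$ we can reach the set $Z$ of columns of $M_1$ outside $Q'$. Take the rows of $M_1$ that belong to $Q'$, together with the rows $\bv e_h$ for $h\in Z$. Remark~\ref{rem:digraph} and Lemma~\ref{lem:forest}, applied to this matrix, bound $|\det Q'|$ by the product of $t_i-1$ over the rows of $Q'$. For $I=I_\nu$ we let $Z$ consist of one vertex with $t_i=\tau_I$ and obtain
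\[
\Delta(I)\le\frac{\tau_I}{\tau_I-1}\prod_{i\in I}(t_i-1).
\]
If $\Delta(I)=1$, the factor $\tau_I/(\tau_I-1)$ can be omitted. At most $b$ of the blocks $I_\nu$ have $2\le\Delta(I_\nu)\le X$, and their factors are cancelled by $2^{-b}$ in~\eqref{eq:aux}. Let $\mathcal I$ consist of the blocks $I_\nu$ with $\Delta(I_\nu)>X$. For these, the last display forces $\tau_I\ge3$ and $\prod_{i\in I}t_i>X$.
\end{proof}

\section{Bounds for the first power that factors non-uniquely}\label{sec:bounds}

Throughout this section, $F$ is irreducible but not absolutely irreducible. In the setting of Convention~\ref{conv}, Lemma~\ref{lem:necessary} then gives $\fdk(f)\ne\bv0$. The determinant estimate in the next proof is a special case of an inequality of Schinzel~\cite{Schinzel}.

\begin{reptheorem}{thm:explicit}\StatementOne\end{reptheorem}

\begin{proof}
We work over $D$; the first assertion concerns the case $D=R$. Each $q_i$ is finite, because the primitive polynomial $f$ vanishes on $D/p_iD$. As $F$ is irreducible, no prime divides all its values. So Convention~\ref{conv} applies to $f/p_i^{n_i}$ over $R_i=D_{(p_i)}$, with one set $\PP$ of primitive polynomials in $D[x]$ for all $i$. By continuity, $\Int(D)\subseteq\Int(R_i)$.

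Let $H=c\prod_g g^{y_g}$, with $c\in K$, be a divisor of a power of $F$ that is not associated to a power of $F$. By Lemma~\ref{lem:necessary}, $\bv y$ is flat over each $R_i$, of level $-\val_{p_i}(c)$. Any other prime does not divide some value of $F$, and evaluation at such a point shows that $c$ is a unit at this prime. The last paragraph of the proof of Lemma~\ref{lem:necessary} now shows that $\bv y$ is non-constant.

Collect the coefficient vectors from Lemma~\ref{lem:equations} for all inner balls of all $R_i$. They annihilate $\bv1$ and $\bv y$. Choose a basis of their span from among them, and extend it by vectors $\bv e_g-\bv e_h$ to a matrix $M$ with $|\PP|-2$ independent rows. Fix $g_0\in\PP$ and let $\bv z$ be the cofactor vector of $(M;\bv e_{g_0})$. Then $\bv z\ne\bv0$ and $z_{g_0}=0$. So $\bv z$ is non-constant, and it is flat over each $R_i$, of level $\ell_i$ say. Expand $z_g-z_h=\det(M;\bv e_{g_0};\bv e_g-\bv e_h)$ by multilinearity. A row that comes from an inner ball $B$ has $\delta(B)$ summands, so Lemma~\ref{lem:deficit}(3) gives
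\[
\osc\bv z\le\prod_{i=1}^m\ \prod_{B\subseteq R_i\text{ inner}}\delta(B)^{q_i-1}\le\prod_{i=1}^m\Pi(n_i,q_i).
\]

If $D=R$, Lemma~\ref{lem:sufficient} gives $s(F)\le(n+1)\Pi(n,q)$. In general, that lemma shows that $\rho_-=\min\bv z-n\osc\bv z$ and $\rho_+=\max\bv z+n\osc\bv z$ satisfy~\eqref{eq:sufficient} over every $R_i$. With $H'=\prod_ip_i^{-\ell_i}\prod_gg^{z_g}$, both $H'F^{-\rho_-}$ and $F^{\rho_+}/H'$ therefore lie in $\Int(D)$. Hence $s(F)\le(2n+1)\osc\bv z$.

Finally, each of the $(q-1)q^i$ integers $j$ with $q^i<j\le q^{i+1}$ satisfies $n/q^i\le qn/j$. Using $N!\ge N^N\exp(1-N)$, we obtain
\[
\Pi(n,q)\le\prod_{j=2}^{qn}\frac{qn}{j}\le\frac{\exp(qn-1)}{qn}\le\frac{\exp(qn)}{2n+1}.\qedhere
\]
\end{proof}

\begin{reptheorem}{thm:rank}\StatementTwo\end{reptheorem}

\begin{proof}
Apply Proposition~\ref{prop:rowsum} to the matrix whose rows are the vectors $\val_\PP(a)$ of the witnesses, and then Lemma~\ref{lem:sufficient}. The bound is attained by the examples in \cite[Theorem~4]{HNR}; see also Proposition~\ref{prop:chain}(4).

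For the last assertion, let $A$ be the reduced fdp matrix. It has $r$ rows and more than $r$ columns, so at least $r$ columns vanish in the special row. Any $r$ of these are dependent. The matrix with rows $(\val(\pi(a)))_\pi$, where $a$ runs over the witnesses and $\pi$ over the irreducible divisors of $f$, has the same kernel as $A$, and its rows have norm at most $n$. Apply Lemma~\ref{lem:circuit}(2) to it, with $r-1$ in place of $r$.
\end{proof}

\begin{proposition}\label{prop:upper}
With the notation of Theorem~\ref{thm:main},
\[
\log s(F)\le\big(1+O(1/\log q)\big)\,q^k\log T.
\]
\end{proposition}

\begin{proof}
We have $3\le t\le3q+2$ and $n<6q^k$. For $q\le3$ the claim follows from Theorem~\ref{thm:explicit}, so let $q\ge4$. By Lemma~\ref{lem:deficit}(3), no ball of depth $k+1$ is inner, the deficits at depth $k$ are at most $2$, and the deficits at depth $k-1$ are at most $\gamma(t)\le t+3$.

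We use Lemma~\ref{lem:equations} to describe $\fdk(f)$ by a linear system in $\bv u\in\Q^\PP$ and auxiliary unknowns $\bv y$, which will be determined by $\bv u$. We then apply Proposition~\ref{prop:aux}, where $M_2$ holds the coefficients of $\bv y$. Since $s(F)\le2(n+1)\norm{\bv u}$ by Lemma~\ref{lem:sufficient}, and $\log(2n+2)=O(k\log q)=O(q^k/\log q)$, it suffices to prove the bound for $\log\norm{\bv u}$.

The \emph{top equations} are $\ip{\bv u}{\val_\PP(a)}=0$ for one witness $a$, together with~\eqref{eq:EB} for the inner balls of depth at most $k-2$. There are at most $q^{k-1}$ of them. The first has norm $n$, and those at depth $i$ have norm at most $2n/q^i<12q^{k-i}$. The product of these bounds is $q^{O(q^{k-1})}$. For each live inner ball $B$ of depth $k-1$ we introduce an unknown $y_B$ and write~\eqref{eq:EB} as
\begin{equation}\label{eq:middle}
\ip{\bv u}{\bv d(C)}=y_B\qquad(C\text{ a live child of }B).
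\end{equation}
This gives at most $q^k$ equations and at most $q^{k-1}$ auxiliary columns, each of norm at most $q$.

\emph{Case 1: $t<q$.} Then $n<[k+1]$, so no ball of depth $k$ is inner and the system is complete. Also $\gamma(t)=t$, so we can take $t_i=t$ for the rows~\eqref{eq:middle}. Let $X=\lceil\sqrt q\,\rceil$. The sets in $\mathcal I$ are disjoint, whence
\[
|\mathcal I|\le\frac{\sum_i\log t_i}{\log X}=O\Big(\frac{q^k\log t}{\log q}\Big).
\]
Each of them contributes a factor of at most $3/2$. Therefore
\[
\log\norm{\bv u}\le q^k\log(t-1)+O\big(q^{k-1}\sqrt q\log q\big)+O\Big(\frac{q^k\log t}{\log q}\Big).
\]
This suffices, as $T=t-1\ge2$.

\emph{Case 2: $t\ge q$.} Let $C$ be a live child of an inner ball $B$ of depth $k-1$. If $\delta(C)\le1$, keep~\eqref{eq:middle}, with $t_i=t+3=O(T)$. If $\delta(C)=1$, also add the equations~\eqref{eq:EB} for $C$, with $t_i=2$.

Suppose that $\delta(C)=2$, so that $w(C)=\delta(B)-2\le t+1$. Let $L_1,\dots,L_b$ be the live children of $C$; they are leaves of weight $2$. With a new unknown $y_C$, condition~\eqref{eq:EB} for $C$ and equation~\eqref{eq:middle} become
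\begin{equation}\label{eq:two}
\ip{\bv u}{\bv w(L_j)}=y_C\quad(1\le j\le b),\qquad
\Big\langle\bv u,\ \bv w(C)-\sum_{j=1}^b\bv w(L_j)\Big\rangle+(b+1)y_C=y_B.
\end{equation}
The first $b$ rows have $t_i=2$, and the column of $y_C$ has norm at most $2q+1$.

Every child of $C$ has weight at least $2$. A child of weight exactly $2$ has deficit $0$ and, as $q>2$, itself has a child of weight $0$; so it is live. Thus $w(C)\ge2b+3(q-b)$, that is, $b\ge3q-w(C)$. By Lemma~\ref{lem:weights}, the coefficient vector of $\bv u$ in the last equation of~\eqref{eq:two} is non-negative. Its norm is therefore
\[
w(C)-2b\le3(w(C)-2q)\le3(t+1-2q)\le6\max\{1,t-2q\}.
\]

Take $X=2$. Since $2q+1=O(t-1)$, the rows and the auxiliary column associated with any one ball $C$ contribute a factor $O(T)$. At most $2q^k$ rows have $t_i\ge3$, so $|\mathcal I|\le2q^k$. Hence $\log\norm{\bv u}\le q^k\log T+O(q^k)$. This suffices, as $T\ge q-1$.
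\end{proof}

For $n=t[k]$ the extremal tree is rigid, and the error term disappears.

\begin{proposition}\label{prop:rigid}
Let $t\ge3$, $k\ge2$ and $n=t[k]$. If $q$ is sufficiently large in terms of $t$, then $s(F)\le t(t-1)^{q^k-2}$.
\end{proposition}

\begin{proof}
Let $q>t$. By Lemma~\ref{lem:deficit}(3), no ball of depth $k$ is inner, and the deficits at depth $k-1$ are at most $t$. Call a ball of depth $1$ \emph{tight} if it contains a ball of depth $k-1$ with deficit $t$, and \emph{loose} otherwise.

We claim that inside a tight ball, every ball of depth $j$, $1\le j\le k$, has weight $tq^{k-j}$ and deficit $t[k-j]$, where $[0]=0$. Indeed, the lower bounds of Lemma~\ref{lem:deficit}(2) for $W=t$ and $i=k-1$ add up to $n-t$, so they are equalities. This settles $j=1$. Suppose that the claim holds for a ball of depth $j<k$. Its deficit equals $\gamma(tq^{k-j-1})$, so by Lemma~\ref{lem:deficit}(1) all its children have weight at least $tq^{k-j-1}$. Lemma~\ref{lem:weights} forces equality, and the claim follows.

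This also shows that the inequality in Lemma~\ref{lem:weights} is an equality for these balls of depth less than $k$. Each leaf $L$ in a tight ball has deficit $0$ and weight $t<q$, so it is live. By~\eqref{eq:leaf}, its witnesses have the vector
\begin{equation}\label{eq:tight}
\val_\PP(a)=\sum_{L'}G_{L,L'}\,\bv w(L'),
\end{equation}
where $L'$ runs over the leaves in the same tight ball and $G$ is as in Remark~\ref{rem:G}.

Suppose first that all balls of depth $1$ are tight. Let $A$ be the matrix with the $q^k$ rows $\bv w(L)$; its row sums equal $t$. By~\eqref{eq:tight} and Remark~\ref{rem:G}, $\ker A=\fdk(f)$, and $\bv z$ is flat if and only if $A\bv z$ is constant. Proposition~\ref{prop:rowsum} and Lemma~\ref{lem:dead} give $s(F)\le t(t-1)^{q^k-2}$.

Now suppose that there are $\lambda\ge1$ loose balls. We describe $\fdk(f)$ by equations for each ball of depth $1$ separately. By~\eqref{eq:tight}, a tight ball contributes the $q^{k-1}$ equations $\ip{\bv u}{\bv w(L)}=0$, with $t_i=t$. In a live loose ball we use the equations from the proof of Proposition~\ref{prop:upper}, restricted to that ball: one witness equation, \eqref{eq:EB} up to depth $k-2$, and~\eqref{eq:middle} at depth $k-1$. There are at most $q^{k-1}$ rows of type~\eqref{eq:middle} in this ball, and for them we can take $t_i=t-1$. For all other rows we choose $t_i\ge t$. Apply Proposition~\ref{prop:aux} with $X=t$. The top equations and the auxiliary columns of one loose ball contribute a factor $q^{O_t(q^{k-2})}$.

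Every $I\in\mathcal I$ contains a row of type~\eqref{eq:middle}. If $\tau_I\ge t$, its factor is at most $t/(t-1)$. Otherwise $I$ consists of at least two such rows, because $\prod_{i\in I}t_i>t$, and its factor is $(t-1)/(t-2)\le(t/(t-1))^2$. So each row of type~\eqref{eq:middle} accounts for a total factor of at most
\[
\frac{(t-2)t}{t-1}=(t-1)\eta,\qquad\text{where }\eta=1-\frac1{(t-1)^2}<1.
\]
As $(t-1)\eta\ge1$ and $2(n+1)=q^{O(q^{k-2})}$, we obtain
\[
s(F)\le2(n+1)\norm{\bv u}\le(t-1)^{q^k}\big(\eta^{q}\,q^{O_t(1)}\big)^{\lambda q^{k-2}}.
\]
For large $q$, the expression in the last parentheses is less than $(t-1)^{-2}$.
\end{proof}

\section{Tightness of the bounds}\label{sec:tight}

In this section we assume that $K$ has a discrete valuation $\val'$ which is not equivalent to $\val$. The ring $\mathbb F_q[Y]_{(Y)}$ shows that this is possible for every $q$. The following replacement technique comes from \cite[Lemma~3.3]{FNR19} and is also used in~\cite{HNR}.

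\begin{lemma}\label{lem:realize}
Let $h_1,\dots,h_m\in R[x]$ be monic and non-constant, and suppose that $\min_{a\in R}\val(h_1(a)\cdots h_m(a))=n\ge1$. Then there are distinct monic irreducible $g_1,\dots,g_m\in R[x]$ such that $\val(g_i(a))=\val(h_i(a))$ whenever one of these numbers is at most $n+1$. In particular, $f=g_1\cdots g_m$ satisfies Convention~\ref{conv}.

If the witnesses yield fewer than $m$ distinct vectors $\val_\PP(a)$, then $s(F)<\infty$, and some non-constant flat vector $\bv z\in\Z^m$ satisfies~\eqref{eq:necessary} with $j=s(F)$.
\end{lemma}

\begin{proof}
By weak approximation, we can change each non-leading coefficient of $h_i$ within its class modulo $p^{n+2}$ so that its $\val'$-value is $1$, and there are infinitely many ways to do so. The resulting polynomials are irreducible by Eisenstein's criterion, and they can be chosen distinct. Under the last hypothesis $\fdk(f)\ne\bv0$, so $s(F)<\infty$ by Lemma~\ref{lem:sufficient}. Lemma~\ref{lem:necessary} provides $\bv z$, which is integral because $f$ is square-free.
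\end{proof}

To adjust $n$ we use $\Omega=\prod_c((x-c)^2-p)$, where $c$ runs through a system of residues modulo $p$. It satisfies $\val(\Omega(a))=1$ for all $a\in R$. The polynomials $F$ below are irreducible because they satisfy $s(F)\ge2$.

Our first construction uses the matrix of \cite[Section~6]{HNR}. Part~(4) is their example, and part~(2) is a variant of the example in~\cite{NR}. The new point in~(1) is that the matrix can be placed on the balls of depth $k$.

\begin{proposition}\label{prop:chain}
In each of the following cases there is an irreducible, not absolutely irreducible $F=f/p^n\in\Int(R)$, with $f$ primitive, that has the stated property.
\begin{enumerate}
\item If $t\ge2$, $k\ge1$ and $n\ge t[k]$: $\ s(F)\ge t(t-1)^{q^k-2}$.
\item If $n\ge1$: $\ s(F)\ge n+1$.
\item If $n\ge2$ and $q\ge3$: $\ s(F)\ge n^2(n-1)^{q-3}$.
\item If $n\ge2$ and $2\le r\le q-2$: $\ f$ has rank $r$ and $s(F)\ge(n+1)n(n-1)^{r-2}$.
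\end{enumerate}
\end{proposition}

\begin{proof}
Let $A$ be the $N\times(N+1)$ matrix with rows $\bv e_i+(t-1)\bv e_{i+1}$ for $1\le i<N$ and last row $t\bv e_{N+1}$. Suppose that $\bv z$ is a non-constant integer vector and $A\bv z$ is constant. Then the numbers $\zeta_i=z_i-z_{N+1}$ satisfy
\begin{equation}\label{eq:chain}
\zeta_i=(1-t)^{N-i}\zeta_N\quad(1\le i\le N),\qquad\zeta_N\ne0.
\end{equation}

(1) Let $N=q^k$ and let $c_1,\dots,c_N$ be a system of residues modulo $p^k$. Put $h_j=\prod_i(x-c_i)^{A_{ij}}$, and multiply $h_{N+1}$ by $\Omega^{n-t[k]}$. If $a\equiv c_i\bmod p^k$, then $\val(a-c_{i'})=G_{i,i'}$ for $i'\ne i$, and $\val(a-c_i)\ge k=G_{i,i}$. So $\prod_jh_j(a)$ has valuation at least $n$, with equality exactly when $\val(a-c_i)=k$. Apply Lemma~\ref{lem:realize}. At a witness $a\equiv c_i\bmod p^k$,
\[
\ip{\bv z}{\val_\PP(a)}=(GA\bv z)_i+(n-t[k])z_{N+1}.
\]
Thus there are at most $N$ witness vectors. By Remark~\ref{rem:G}, $A\bv z$ is constant for the flat vector $\bv z$ given by the lemma. Now~\eqref{eq:necessary} and~\eqref{eq:chain} yield
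\[
s(F)\ge|z_1-z_2|=t|\zeta_2|\ge t(t-1)^{N-2}.
\]

(2)--(4) Let $t=n$, and let $N=1$, $q-1$ and $r$, respectively. Let $c_1,\dots,c_q$ be a system of residues modulo $p$ and put $h_j=\prod_{i\le N}(x-c_i)^{A_{ij}}$. Attach the factors $(x-c_i)^{n+1}$ for $i>N$ to $h_1$, except that in case~(4) one of them is attached to $h_2$ instead. Apply Lemma~\ref{lem:realize}. The witness vectors are the rows of $A$, so $f$ has rank $N$, and the vector $\bv z$ has level $\ell=nz_{N+1}$ and satisfies~\eqref{eq:chain}.

By~\eqref{eq:necessary}, the interval $[0,s(F)]$ contains $z_2=z_{N+1}+\zeta_2$. If $(x-c_i)^{n+1}$ was attached to $h_j$, then~\eqref{eq:necessary} at $a=c_i+p$ shows that it also contains $(n+1)z_j-\ell=z_{N+1}+(n+1)\zeta_j$. Hence $s(F)\ge|(n+1)\zeta_1-\zeta_2|$. This equals $(n+1)|\zeta_1|$ in case~(2), where $\zeta_2=0$, and $n^2|\zeta_2|$ in case~(3). In case~(4) we get $s(F)\ge(n+1)|\zeta_1-\zeta_2|=(n+1)n|\zeta_2|$. The claims follow from~\eqref{eq:chain}.
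\end{proof}

The second construction accounts for the factor $t-2q$ in $T$. It exploits the equations~\eqref{eq:two}.

\begin{proposition}\label{prop:paths}
With the notation of Theorem~\ref{thm:main}, suppose that $t\ge2q+10$. Then there is an irreducible, not absolutely irreducible $F=f/p^n\in\Int(R)$, with $f$ primitive, such that
\[
s(F)\ge(T/160)^{q^k-q^{k-1}-1}.
\]
\end{proposition}

\begin{proof}
Since $t\le3q+2$, we have $q\ge8$. Let $M$ and $E$ be the largest powers of $2$ with $2M\le q$ and $E\le t-2q-8$. Then $E\ge2$, $E>(t-2q)/10$ and $M>q/4\ge(t-1)/16$, so $ME\ge T/160$. Choose $c\in\{2,3\}$ such that $q+c+1$ is odd.

\emph{Step 1: a coloured graph.} Order the children of each ball of depth $k-1$. List the pairs of consecutive children as $(B_1,C_1),\dots,(B_N,C_N)$, in order and parent by parent; here $N=q^k-q^{k-1}$. We build a graph whose edges are coloured by balls of depth $k$. Begin with one vertex for each ball of depth $k$, and add the following:
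\begin{itemize}
\item for $1\le\nu<N$, a path of length $2M$ from $B_{\nu+1}$ to $C_{\nu+1}$, with new interior vertices and with edges coloured $B_\nu,C_\nu,\dots,B_\nu,C_\nu$ in this order;
\item at each ball $B$ which is a first child, a loop of colour $B$;
\item one more vertex, carrying a loop of colour $C_N$.
\end{itemize}
There are $q^k+(N-1)(2M-1)+1$ vertices and $2M(N-1)+q^{k-1}+1$ edges, so there is one more vertex than there are edges. Each colour is used at least once and at most $2M\le q$ times. For each ball $B$ of depth $k$, choose a surjection $L\mapsto\varepsilon_L$ from its children onto the edges of colour $B$, and choose one edge $\varepsilon_B$ of colour $B$.

\emph{Step 2: the polynomials.} Choose a point $\xi_B$ in every ball $B$. For $d\ge2$, let $\phi_d\in R[x]$ be monic of degree $d$ and irreducible modulo $p$. For $B$ of depth $k$ put $\psi_{B,d}=p^{kd}\phi_d((x-\xi_B)/p^k)$, a monic polynomial in $R[x]$. For each vertex $g$, let $h_g$ be the product of the factors assigned to $g$ by the following rules, in which the endpoint of a loop counts twice:
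\begin{itemize}
\item for each $L$ of depth $k+1$, both endpoints of $\varepsilon_L$ receive $x-\xi_L$;
\item for each $B$ of depth $k$, both endpoints of $\varepsilon_B$ receive $\psi_{B,c}$, and the vertex $B$ receives $\psi_{B,E}$;
\item one vertex $g_0$ receives $\Omega^{n-n_0}$, where $n_0=2+(2q+2c+E)[k]\le t[k]\le n$.
\end{itemize}
All $h_g$ are monic and non-constant. Let $a\in L\subseteq B$, with $L$ of depth $k+1$ and $B$ of depth $k$. Then $\val(\psi_{B',d}(a))=d\,G_{B,B'}$, and $\val(a-\xi_{L'})=G_{B,B'}$ for every child $L'\ne L$ of $B'$, while $\val(a-\xi_L)\ge k+1=G_{B,B}+1$. So $\prod_gh_g(a)$ has valuation at least $n$, with equality exactly when $\val(a-\xi_L)=k+1$.

Apply Lemma~\ref{lem:realize}. For a vector $\bv z$ indexed by the vertices, let $\sigma(\varepsilon)$ be the sum of its entries at the two endpoints of an edge $\varepsilon$. At a witness $a\in L\subseteq B$ we have
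\begin{equation}\label{eq:graph}
\ip{\bv z}{\val_\PP(a)}=\sigma(\varepsilon_L)+(G\bv\omega)_B+(n-n_0)z_{g_0},
\end{equation}
where $\omega_{B'}=\sum_{L'\text{ child of }B'}\sigma(\varepsilon_{L'})+c\,\sigma(\varepsilon_{B'})+Ez_{B'}$. Thus $\val_\PP(a)$ depends only on the edge $\varepsilon_L$. As there are fewer edges than vertices, $s(F)$ is finite, and there is a non-constant flat integer vector $\bv z$ with $\osc\bv z\le s(F)$.

\emph{Step 3: this vector is large.} By~\eqref{eq:graph}, $\sigma$ has a common value $y_B$ on the edges of colour $B$. Then $\omega_B=(q+c)y_B+Ez_B$, and $\bv y+G\bv\omega$ is constant. The rows of $G$ indexed by $C_\nu$ and $B_\nu$ differ by $\bv e_{C_\nu}-\bv e_{B_\nu}$. With $\zeta_\nu=z_{C_\nu}-z_{B_\nu}$, it follows that
\[
(q+c+1)(y_{C_\nu}-y_{B_\nu})=-E\zeta_\nu\qquad(1\le\nu\le N).
\]
The alternating sum along the $\nu$-th path gives $\zeta_{\nu+1}=M(y_{C_\nu}-y_{B_\nu})$. Hence
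\[
(q+c+1)\zeta_{\nu+1}=-ME\,\zeta_\nu\qquad(1\le\nu<N).
\]
Since $q+c+1$ is odd and $ME$ is a power of $2$, the number $(ME)^{N-1}$ divides $\zeta_N$.

Suppose that $\zeta_N=0$. Then all $\zeta_\nu$ vanish, so $z_B$ and $y_B$ depend only on the parent of $B$. The loops at the first children give $y_B=2z_B$ for all $B$. With $\bv z'=(z_B)_B$, the vector $2\bv z'+(2q+2c+E)G\bv z'$ is then constant. By Remark~\ref{rem:G}, $\bv z'=\mu\bv1$ for some $\mu$. So $\sigma=2\mu$ on all edges, which forces $\bv z=\mu\bv1$, a contradiction. Therefore $s(F)\ge|\zeta_N|\ge(ME)^{N-1}$.
\end{proof}

We can now prove the two remaining theorems.

\begin{reptheorem}{thm:main}\StatementThree\end{reptheorem}

\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. Proposition~\ref{prop:chain}(1) gives
\[
S(n,q)\ge t(t-1)^{q^k-2}\ge3\cdot2^{q^k-2}\ge2^{n/6},
\]
because $n\le3[k+1]-1\le6q^k-4$. As $T\le(t-1)^2$, it also gives
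\[
\log S(n,q)\ge(q^k-1)\log(t-1)\ge\tfrac14q^k\log T.
\]
If $t\le2q+1$, then $t-1=T$. If $2q+1<t<2q+10$, then $t-1\ge T/9$ and $T\ge q$. In both cases the first inequality of the last display yields $\log S(n,q)\ge(1-O(1/\log q))\,q^k\log T$. For $t\ge2q+10$ we again have $T\ge q$, and the same estimate follows from Proposition~\ref{prop:paths}.
\end{proof}

\begin{reptheorem}{thm:exact}\StatementFour\end{reptheorem}

\begin{proof}
Part~(2) follows from Propositions~\ref{prop:rigid} and~\ref{prop:chain}(1). The lower bounds in part~(1) follow from Proposition~\ref{prop:chain}(2)--(4), and Theorem~\ref{thm:explicit} gives $S(1,q)\le2$.

Let $2\le n\le q$, let $R$ be arbitrary, and let $F$ be irreducible but not absolutely irreducible. Since $n<[2]$, Lemma~\ref{lem:deficit}(3) shows that the leaves are the $q$ balls of depth $1$. If $d$ of them are dead, then $f$ has rank $r\le q-d$ by~\eqref{eq:leaf}. Take the flat vector that Proposition~\ref{prop:rowsum} provides for the matrix of witness vectors. If $r=1$, Lemma~\ref{lem:sufficient} gives $s(F)\le n+1$. If $r\ge2$, then $q\ge d+2$, and Lemmas~\ref{lem:dead} and~\ref{lem:sufficient} give
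\[
s(F)\le
\begin{cases}
n(n-1)^{q-2}&\text{if }d=0,\\
n(n-1)^{q-3}+n(n-1)^{q-2}=n^2(n-1)^{q-3}&\text{if }d=1,\\
(n+1)n(n-1)^{q-4}&\text{if }d\ge2.
\end{cases}
\]
For $n\ge3$, the largest of these four bounds is $n^2(n-1)^{q-3}$. For $n=2$ they are $3$, $2$, $4$ and $6$, where the third case requires $q\ge3$ and the fourth requires $q\ge4$.
\end{proof}

\begin{remark}
Some hypothesis on $R$ is needed for the examples of this section. Let $R$ be complete, let $n\le q$, and let $F$ be irreducible but not absolutely irreducible. By the proof of Lemma~\ref{lem:weights}, each $g\in\PP$ has positive weight on at most one leaf. If some $g$ has weight zero on all live leaves, then $\bv e_g\in\fdk(f)$. Otherwise all leaves are live and two elements of $\PP$ share a leaf, which yields a non-zero integer vector $\bv u\in\fdk(f)$ with $\osc\bv u\le n$. In both cases $s(F)\le n+1$, by Lemmas~\ref{lem:sufficient} and~\ref{lem:dead}.
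\end{remark}

\end{document}
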